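\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Her}{\mathrm{Her}}
\newcommand{\C}{\mathrm{C}}

\title{Uniform selflessness of C$^*$-algebras with many traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Flores, Hayes, Manzoor and Schafhauser have defined two notions of selflessness for a unital C$^*$-algebra with respect to a compact family of traces, and have left open whether they agree. We prove that they do. Both hold exactly when the family comes from a centre-valued trace with infinite-dimensional fibres and the algebra has strict comparison. In fact, a much weaker form of comparison suffices. The result requires no separability, exactness, continuity or dimension hypothesis. We give applications to C$^*$-bundles, to W$^*$-bundles and to central extensions of groups.
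\end{abstract}

\maketitle

\section{Introduction and statement of main results}\label{intro}

Free independence is an effective source of regularity for operator algebras. Popa proved that the tracial ultrapower of a separable $\mathrm{II}_1$ factor contains a Haar unitary which is free from the factor \cite{Po}. Robert's selfless C$^*$-algebras are those with the analogous property in the norm ultrapower \cite{Ro1}, and selflessness is the route by which strict comparison was established for the reduced C$^*$-algebras of free groups and many other groups (\cite{AGKP}, \cite{Oz}). A tracial selfless algebra is simple and has a unique trace, so the notion does not apply to bundles or to groups with a centre. Flores, Hayes, Manzoor and Schafhauser have recently extended it to algebras with many traces \cite{FHMS}. There are two natural ways to do so, and this article concerns the relation between them.

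Let $A$ be a unital C$^*$-algebra and $K$ a nonempty weak$^*$-compact set of tracial states. Write $\pi_\tau$ for the GNS representation of $\tau$, and call $K$ {\it faithful} if $\bigoplus_{\tau\in K}\pi_\tau$ is. Let $\|\cdot\|_\tau$ and $\tilde\tau$ be the norm and the trace of the reduced free product $\pi_\tau(A)*\C^*(\mathbb Z)$, and let $v$ be the generator of $\mathbb Z$. For faithful $K$, the pair $(A,K)$ is {\it uniformly selfless} if for each $\epsilon>0$ and each finite set of $*$-polynomials $P$ in one variable with coefficients in $A$, there is a unitary $u\in A$ such that
\begin{equation}\label{unif}
|\tau(P(u))-\tilde\tau(P(v))|<\epsilon\quad\text{and}\quad
\big|\,\|\pi_\tau(P(u))\|-\|P(v)\|_\tau\big|<\epsilon,\quad\forall\tau\in K.
\end{equation}
The pair is {\it selfless} if the completion of the algebraic free product of $A$ and $\C^*(\mathbb Z)$ under $\sup_{\tau\in K}\|\cdot\|_\tau$ embeds in a norm ultrapower of $A$, extending the diagonal embedding, in such a way that limits of traces from $K$ pull back to traces of the form $\tilde\tau$, $\tau\in K$. The first property controls the norm at each trace, while the second controls a supremum of these norms. The first implies the second, and the following question is left open in \cite{FHMS} after Theorem 1.1:

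\vspace{2mm}
\begin{center}
Is every selfless pair $(A,K)$ uniformly selfless?
\end{center}
\vspace{2mm}

We answer it by characterizing both properties in terms of ranks. Put $d_\tau(a)=\lim_n\tau(a^{1/n})$ for positive $a$, and write $\precsim$ for Cuntz subequivalence. Say that $(A,K)$ is {\it fibred} if $\C(K)$ embeds unitally in the centre of $A$ so that $\pi_\tau(f)=f(\tau)1$ for $f\in\C(K)$ and $\tau\in K$.

\begin{thm}\label{main}
Let $A$ be a unital C$^*$-algebra, and let $K$ be a nonempty, weak$^*$-compact, faithful set of tracial states on $A$. The following are equivalent:
\begin{enumerate}
\item[(i)] $(A,K)$ is uniformly selfless.
\item[(ii)] $(A,K)$ is selfless.
\item[(iii)] $(A,K)$ is fibred, each $\pi_\tau(A)$ is infinite-dimensional, and $A$ has strict comparison with respect to $K$: positive $a,b\in\mathrm M_k(A)$ satisfy $a\precsim b$ whenever $d_\tau(a)<d_\tau(b)$ for all $\tau\in K$.
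\item[(iv)] $(A,K)$ is fibred, each $\pi_\tau(A)$ is infinite-dimensional, and for each $\beta\in(0,1)$ there is $\delta>0$ such that positive $a,b\in A$ satisfy $a\precsim b$ whenever $d_\tau(a)<\delta$ and $d_\tau(b)>\beta$ for all $\tau\in K$.
\end{enumerate}
\end{thm}

\noindent
We compare this with what was known.
\begin{itemize}
\item[$\bullet$] The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are from \cite{FHMS}. So is (ii)$\Rightarrow$(i) when all the functions $\tau\mapsto\|\pi_\tau(a)\|$ are continuous. In general the norms in (\ref{unif}) are only lower semicontinuous, and compactness of $K$ does not yield uniform estimates.
\item[$\bullet$] When $K$ is a point, (iii)$\Rightarrow$(ii) is a theorem of Robert \cite{Ro2}. It was extended in \cite[Theorems 1.3 and 1.5]{FHMS} to bundles of simple algebras which are locally trivial, or continuous over a finite-dimensional base. Here the base is arbitrary, and the fibres need not be simple.
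\item[$\bullet$] Condition (iv) places no requirement on the size of $\delta$. Its equivalence with (iii) says that this qualitative form of comparison improves itself to the sharp one.
\item[$\bullet$] No divisibility is assumed. Thiel's approximation of ranks \cite{Th} starts from elements of uniformly small rank, which are supplied by simplicity or by the Global Glimm Property. Our algebras may have neither property (Subsection \ref{nonpure}), and we obtain such elements from comparison.
\end{itemize}

The theorem has consequences for bundles and for groups. Over a finite-dimensional base, uniform selflessness can be checked one fibre at a time, even for discontinuous bundles. A bundle of simple infinite-dimensional monotracial algebras over any base is selfless if and only if it is pure and its quasitraces are traces. The selfless W$^*$-bundles of Jekel, Ryder and White \cite{JRW} have asymptotically free unitaries in operator norm, uniformly over the fibres. Finally, the exactness hypothesis can be removed from the uniform selflessness theorem of \cite{FHMS} for central extensions of groups.

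Our overall strategy is that of Robert \cite{Ro2}: first obtain freeness in trace, and then use comparison to make a correction in the trace-kernel ideal. The use of Toeplitz operators to certify freeness in norm comes from Ozawa \cite{Oz}, and the combination of excision with comparison from Matui and Sato \cite{MS}. For separable W$^*$-bundles with real rank zero and classification of projections, freeness in trace has been obtained by Mommaerts and Ryder (see \cite[Section 1.4]{JRW}). We prove the version that we need directly, by a minimization argument related to Popa's incremental method \cite{Po} and to Biane's free unitary Brownian motion \cite{Bi}. The uniformity in (\ref{unif}) is achieved by measuring the excess spectrum of a polynomial against a central element, rather than against a scalar.

Section \ref{prelim} collects facts about ranks and Toeplitz algebras. Section \ref{small} constructs elements of small rank, Section \ref{excise} excises the centre-valued trace, and Section \ref{trace} establishes freeness in trace. Theorem \ref{main} is proved in Section \ref{mainproof}, and the applications are in Section \ref{apps}.

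\section{Preliminaries}\label{prelim}

For $a\in A_+$ let $\Her(a)=\overline{aAa}$, and let $p_a\in A^{**}$ be the support projection. A tracial state extends to a normal trace on $A^{**}$, and $d_\tau(a)=\tau(p_a)$. If projections $p,q\in A^{**}$ satisfy $p\wedge q=0$, then $\tau(p)\le\tau(1-q)$. We often use the following consequence of $a\precsim b$ \cite[Proposition 2.4]{Ror}: for each $\epsilon>0$ there is $w\in A$ with
\begin{equation}\label{ror}
w^*w=(a-\epsilon)_+\quad\text{and}\quad ww^*\in\Her(b).
\end{equation}
Set $f_\eta(t)=\min\{1,t/\eta\}$. If $d_\tau(a)>\beta$ on a compact set of traces, then there is $\eta>0$ such that $\tau(f_\eta((a-\eta)_+))>\beta$ on that set, by monotone convergence and compactness.

\begin{dfn}
Let $(A,K)$ be a fibred pair, not necessarily faithful. Its centre-valued trace $E:A\to\C(K)\subseteq A$ is given by $E(a)(\tau)=\tau(a)$. The pair has weak comparison if it satisfies the last condition of Theorem \ref{main}(iv). In that case we fix a suitable $\delta=\delta(\beta)\le\beta$ for each $\beta$. The pair has small elements if for each $\delta>0$ there is $h\in A_+$ with $0<d_\tau(h)<\delta$ for all $\tau\in K$.
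\end{dfn}

Fix a free ultrafilter $\omega$ on $\mathbb N$, and let $A_\omega$ be the norm ultrapower. Then $E$ induces a map from $A_\omega$ to its central subalgebra $\C(K)_\omega\cong\C(L)$, which we also call $E$. Composing $E$ with point evaluations identifies $L$ with a set of traces on $A_\omega$. The pair $(A_\omega,L)$ is fibred, and each trace in $L$ restricts on $A$ to a member of $K$. We use Kirchberg's $\epsilon$-test \cite[Lemma 3.1]{KR}: countably many conditions of the form $\lim_\omega g_n(b_n)=0$ on a sequence $(b_n)$, with $g_n\ge0$, can be satisfied simultaneously if any finitely many of them can be satisfied up to any positive error.

Let $D$ be a unital C$^*$-algebra with a state $\varphi$. The Toeplitz algebra $\mathcal T(D,\varphi)$ is the universal unital C$^*$-algebra generated by $D$ and an element $\ell$ with
\[
\ell^*a\ell=\varphi(a)1,\quad\forall a\in D.
\]
It is the closed span of $D$ and the words $a_0\ell a_1\cdots\ell a_m\ell^*\cdots\ell^*a_n$, in which every $\ell$ precedes every $\ell^*$. Put $\sigma=\ell+\ell^*$ and $\mathcal S(D,\varphi)=\C^*(D,\sigma)$. We need the uniqueness theorem of Fowler and Raeburn in this special case.

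\begin{thm}[{\cite[Theorem 2.1]{FR}}]\label{uniq}
A unital representation of $\mathcal T(D,\varphi)$ on a Hilbert space $H$ is faithful if $D$ acts faithfully on the orthogonal complement of $D\ell H$.
\end{thm}

Let $\xi\in L^2(D,\varphi)$ be the GNS vector. A representation $H_0$ of $D$ gives a representation of $\mathcal T(D,\varphi)$ on the Fock space
\[
\mathcal F(H_0)=\bigoplus_{n\ge0}L^2(D,\varphi)^{\otimes n}\otimes H_0,
\]
where $D$ acts on the first tensor factor and $\ell\zeta=\xi\otimes\zeta$. The complement of $D\ell\mathcal F(H_0)$ is $H_0$, and induction on $n$ shows that $H_0$ is cyclic for $\mathcal S(D,\varphi)$. For $H_0=L^2(D,\varphi)$ we write $\mathcal F$ for the Fock space and $\Omega$ for the vector $\xi\in H_0$. Its vector state $\tilde\varphi$ extends $\varphi$ and vanishes on the words above that involve $\ell$ or $\ell^*$. The space $\mathcal F$ is the free product of $(L^2(D,\varphi),\xi)$ and $(\ell^2(\mathbb N),\delta_0)$, with $\ell$ acting as the shift. Hence, for a trace $\varphi$, the image of $\mathcal S(D,\varphi)$ on $\mathcal F$ is the reduced free product of $\pi_\varphi(D)$ and $\C[-2,2]$ with the semicircle law (see \cite{Sh}).

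We use $\|\cdot\|_\tau$ and $\tilde\tau$ for this free product too. There is no conflict, because $\exp(2\pi iG(\sigma))$ is a Haar unitary when $G$ is the semicircular distribution function, and $\tilde\tau$ is faithful. Let $D\langle X\rangle$ be the polynomials in one self-adjoint variable with coefficients in $D$. Moments such as $\tilde\tau(P(\sigma))$ and $\tilde\tau(P(v))$ are polynomials in finitely many values of $\tau$, and so depend continuously on $\tau$.

\section{Positive elements of small rank}\label{small}

Throughout this section $(A,K)$ is a fibred pair with weak comparison. We first localize that property.

\begin{lem}\label{local}
Let $V\subseteq K$ be open, and let $a,b\in A_+$ satisfy $d_\tau(a)<\delta(\beta)$ and $d_\tau(b)>\beta$ for all $\tau\in V$. Then $fa\precsim b$ for each $f\in\C(K)_+$ with support in $V$.
\end{lem}

\begin{proof}
Choose $g\in\C(K)_+$ with $fg=0$ and $g>0$ off $V$. Then $d_\tau(fa)<\delta(\beta)$ and $d_\tau(b+g)>\beta$ on $K$, so $fa\precsim b+g$. Multiplying by the central element $f$ gives $fa\sim f^2a\precsim fb\precsim b$.
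\end{proof}

Elements of small positive rank exist near any one trace, as in \cite[Lemma 4.1]{DT}. Adding them up gives no useful bound when $K$ is infinite-dimensional. We instead use them to show that a certain open condition is dense.

\begin{thm}\label{smallthm}
If each $\pi_\tau(A)$ is infinite-dimensional, then $(A,K)$ has small elements.
\end{thm}

\begin{proof}
Fix $0<\beta<1/3$. For self-adjoint $h\in A$, let $\mu_{h,\tau}$ be its spectral measure with respect to $\tau$. Call $h$ {\it thin at} $\tau$ if there is $m\in\mathbb R$ with
\begin{equation}\label{thin}
\mu_{h,\tau}((m,\infty))>0\quad\text{and}\quad\mu_{h,\tau}([m,\infty))<3\beta.
\end{equation}
For fixed $m$ this is an open condition on $(h,\tau)$, by the Portmanteau theorem. So for closed $U\subseteq K$, the set $O_U$ of elements which are thin at every point of $U$ is open in $A_{\mathrm{sa}}$. We claim that each $\tau_0\in K$ has a closed neighbourhood $U$ for which $O_U$ is dense.

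The algebra $\pi_{\tau_0}(A)$ contains a self-adjoint element with infinite spectrum. Lift it to $h_0\in A_{\mathrm{sa}}$. Since $\mu_{h_0,\tau_0}$ has infinite support, there are continuous $g_1,g_2:\mathbb R\to[0,1]$ with $g_1g_2=g_1$, $\tau_0(g_1(h_0))>0$ and $\tau_0(g_2(h_0))<\delta(\beta)$. Thus $a=g_1(h_0)$ has $d_\tau(a)<\delta(\beta)$ on an open neighbourhood $V$ of $\tau_0$. Choose $f\in\C(K)_+$ with support in $V$ and $f(\tau_0)=1$. Then choose $\eta>0$ and a closed neighbourhood $U$ of $\tau_0$ on which $\tau((fa-2\eta)_+)>0$.

Let $h\in A_{\mathrm{sa}}$ and $\epsilon>0$. For each $\tau$ there is $m\in\mathbb R$ with
\[
\mu_{h,\tau}([m+\epsilon,\infty))<2\beta\quad\text{and}\quad\mu_{h,\tau}((m-\epsilon,\infty))>\beta;
\]
any $m$ with $\mu_{h,\tau}((m,\infty))\le3\beta/2\le\mu_{h,\tau}([m,\infty))$ will do. These conditions are open in $\tau$ and convex in $m$. A partition of unity therefore gives a real-valued $m\in\C(K)$ such that $m(\tau)$ satisfies them for every $\tau$. Put $k=h-m$ and $b=(k+\epsilon)_+$. Then $d_\tau(b)>\beta$ on $K$, so $fa\precsim b$ by Lemma \ref{local}. Take $w$ with $w^*w=(fa-\eta)_+$ and $ww^*\in\Her(b)$, and set
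\[
c=f_\eta(ww^*),\qquad k'=k+3\epsilon c.
\]
Note that $d_\tau(c)<\beta$ on $K$.

The spectral projection $p=\chi_{\{1\}}(c)$ has positive trace on $U$. Since $p\le p_b$, we have $pk'p\ge2\epsilon p$. Hence $\mu_{k',\tau}((\epsilon,\infty))>0$ for $\tau\in U$. On the other hand, $k'$ agrees with $k$ on the range of $1-p_c$, so
\[
\chi_{[\epsilon,\infty)}(k')\wedge\big(\chi_{(-\infty,\epsilon)}(k)\wedge(1-p_c)\big)=0.
\]
This gives $\mu_{k',\tau}([\epsilon,\infty))\le\mu_{k,\tau}([\epsilon,\infty))+d_\tau(c)<3\beta$. Thus $h+3\epsilon c\in O_U$, which proves the claim.

Cover $K$ by finitely many such sets $U$. The corresponding dense open sets have a common element $h$, which is thin at every $\tau$. Condition (\ref{thin}) is also convex in $m$, so it can be satisfied on all of $K$ by some $m\in\C(K)$. Then $0<d_\tau((h-m)_+)<3\beta$ on $K$.
\end{proof}

\begin{lem}\label{ultra}
If each $\pi_\tau(A)$ is infinite-dimensional, then $(A_\omega,L)$ has weak comparison and small elements.
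\end{lem}

\begin{proof}
Small elements of $A$ remain small in $A_\omega$. Let $a=(a_n)$ and $b=(b_n)$ be positive elements of $A_\omega$, with positive representatives, such that $d_\tau(a)<\delta(\beta)$ and $d_\tau(b)>\beta$ on $L$. Let $\epsilon>0$. We have $\|E(f_\epsilon(a))\|<\delta(\beta)$, and for some $\eta>0$ the function $E(f_\eta((b-\eta)_+))$ has minimum greater than $\beta$. For $n$ in a set belonging to $\omega$, it follows that
\[
d_\tau((a_n-\epsilon)_+)<\delta(\beta)\quad\text{and}\quad d_\tau((b_n-\eta)_+)>\beta,\quad\forall\tau\in K.
\]
By (\ref{ror}) there are $w_n$ with $w_n^*w_n=(a_n-2\epsilon)_+$ and $f_\eta(b_n)w_n=w_n$. This sequence is bounded and defines $w\in A_\omega$ with $(a-2\epsilon)_+=w^*f_\eta(b)w\precsim b$. As $\epsilon$ was arbitrary, $a\precsim b$.
\end{proof}

\section{Excising the centre-valued trace}\label{excise}

In this section $(B,L)$ is a fibred pair with weak comparison and small elements. We regard $B^{**}$ as acting on a Hilbert space. Given a finite set $Y\subseteq B$ and $\epsilon>0$, say that $a\in B_+$ is {\it $(Y,\epsilon)$-excising} if
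\[
\|p_a(y-E(y))p_a\|\le\epsilon,\quad\forall y\in Y.
\]
This property passes to the positive elements of $\Her(a)$. Our goal is an excising element on which no trace in $L$ vanishes.

\begin{lem}\label{shrink}
Let $U\subseteq V\subseteq L$ with $U$ closed and $V$ open. Let $a\in B_+$ satisfy $d_\tau(a)>\beta>0$ on $V$, and let $\gamma>0$. There are positive contractions $b,e\in\Her(a)$ such that $eb=b$, $d_\tau(e)<\gamma$ on $L$, and $\tau(b)>0$ on $U$.
\end{lem}

\begin{proof}
Take a positive contraction $h$ with $0<d_\tau(h)<\min\{\gamma,\delta(\beta)\}$ on $L$, and $\eta>0$ with $\tau((h-2\eta)_+)>0$ on $L$. Let $f:L\to[0,1]$ be continuous, equal to one on $U$ and supported in $V$. By Lemma \ref{local} there is $w$ with $w^*w=(fh-\eta)_+$ and $ww^*\in\Her(a)$. Set $b=(ww^*-\eta)_+$ and $e=f_\eta(ww^*)$.
\end{proof}

\begin{lem}\label{kernel}
Let $a\in B_+$, let $Y\subseteq B$ be finite, and let $\theta>0$. Let $b_i,e_i$, $1\le i\le m$, be positive contractions with $e_ib_i=b_i$. There is a positive $a'\in\Her(a)$ such that $\|p_{a'}yp_{b_i}\|\le\theta$ for all $y\in Y$ and all $i$, and
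\[
d_\tau(a')\ge d_\tau(a)-|Y|\sum_{i=1}^m d_\tau(e_i),\quad\forall\tau\in L.
\]
\end{lem}

\begin{proof}
Set
\[
c=\sum_{i,y}ye_iy^*,\qquad h=\theta^2a-a^{1/2}ca^{1/2},\qquad a'=a^{1/2}h_+a^{1/2}.
\]
For $\zeta$ in the range of $h_+$ we have $\langle ca^{1/2}\zeta,a^{1/2}\zeta\rangle\le\theta^2\|a^{1/2}\zeta\|^2$. The vectors $a^{1/2}\zeta$ are dense in the range of $p_{a'}$, so $\|p_{a'}cp_{a'}\|\le\theta^2$. Since $p_{b_i}\le e_i$, the norm estimates follow.

As $h_+\in\Her(a)$, we have $d_\tau(a')=d_\tau(h_+^{1/2}ah_+^{1/2})=d_\tau(h_+)$. If $\zeta\neq0$ lies in the range of $p_a$ and in the kernel of $a^{1/2}ca^{1/2}$, then $\langle h\zeta,\zeta\rangle>0$. So this kernel meets the range of $p_a-p_{h_+}$ trivially. It follows that $d_\tau(a)-d_\tau(h_+)\le d_\tau(c)\le|Y|\sum_id_\tau(e_i)$.
\end{proof}

\begin{lem}\label{localexc}
For each finite $Y\subseteq B$, $\epsilon>0$ and $\tau_0\in L$, there is a $(Y,\epsilon)$-excising $a\in B_+$ with $\tau_0(a)>0$.
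\end{lem}

\begin{proof}
Write $\pi=\pi_{\tau_0}$, and choose $h_n\in B_+$ with $0<d_\tau(h_n)<1/n$ on $L$. If $b\in B_+$ and $\pi(b)\ne0$, then $d_\tau(b)$ is bounded away from zero near $\tau_0$. Lemma \ref{local} gives $\pi(h_n)\precsim\pi(b)$ for all large $n$. Hence any two nonzero ideals of $\pi(B)$ meet, that is, $\pi(B)$ is prime. Moreover, each nonzero hereditary subalgebra of $\pi(B)$ contains nonzero positive elements of arbitrarily small rank. It is therefore infinite-dimensional and, being prime, noncommutative. Thus $\pi(B)$ is antiliminal.

The pure states of a prime antiliminal C$^*$-algebra are weak$^*$-dense among its states \cite[11.2.4]{Di}. So there is a pure state $\varphi$ of $B$ which factors through $\pi$ and is within $\epsilon/4$ of $\tau_0$ on $Y$. By excision of pure states \cite[Proposition 2.2]{AAP}, there is $c\in B_+$ with $\|c\|=\varphi(c)=1$ and $\|c(y-\varphi(y))c\|<\epsilon/4$ for $y\in Y$. Put $a_0=(c-1+\eta)_+$, where $\eta>0$. Then $\pi(a_0)\ne0$ and $\|cp_{a_0}-p_{a_0}\|\le\eta$. For small $\eta$ we obtain $\|p_{a_0}(y-\varphi(y))p_{a_0}\|\le\epsilon/2$ for $y\in Y$. Now take $a=fa_0$, where $f\in\C(L)_+$ has $f(\tau_0)=1$ and is supported where $|E(y)-\tau_0(y)|<\epsilon/4$ for all $y\in Y$.
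\end{proof}

\begin{thm}\label{globalexc}
For each finite $Y\subseteq B$ and $\epsilon>0$, there is a $(Y,\epsilon)$-excising $q\in B_+$ with $\tau(q)>0$ for all $\tau\in L$.
\end{thm}

\begin{proof}
We may assume that $\epsilon\le1$, $Y=Y^*$ and $E(Y)=\{0\}$. By Lemma \ref{localexc} and compactness, there are $(Y,\epsilon/4)$-excising elements $a_1,\dots,a_n$, closed sets $U_i$ covering $L$, open sets $V_i\supseteq U_i$, and $\beta>0$ such that $d_\tau(a_i)>2\beta$ on $V_i$. Set $\theta=\epsilon/(4n)$ and $\gamma=\beta/(n(|Y|+1))$.

We construct positive contractions $b_j,e_j\in\Her(a_j)$ such that $e_jb_j=b_j$, $d_\tau(e_j)<\gamma$ on $L$, $\tau(b_j)>0$ on $U_j$, and
\[
\|p_{b_j}yp_{b_i}\|\le\theta,\quad\forall i<j,\ y\in Y\cup\{1\}.
\]
Given these for $i<j$, Lemma \ref{kernel} provides $a_j'\in\Her(a_j)$ which satisfies the last estimate in place of $b_j$ and has rank greater than $\beta$ on $V_j$. Applying Lemma \ref{shrink} to $a'_j$ completes the step.

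Let $q=\sum_jb_j$, so that $\tau(q)>0$ on $L$. The vectors $\zeta=\sum_j\zeta_j$ with $\zeta_j=p_{b_j}\zeta_j$ are dense in the range of $p_q$, and they satisfy
\[
\|\zeta\|^2\ge(1-n\theta)\sum_j\|\zeta_j\|^2\ge\frac12\sum_j\|\zeta_j\|^2.
\]
For two such vectors and $y\in Y$ we conclude that
\[
|\langle y\zeta,\zeta'\rangle|\le\Big(\frac\epsilon4+n\theta\Big)\Big(\sum_j\|\zeta_j\|^2\Big)^{1/2}\Big(\sum_j\|\zeta'_j\|^2\Big)^{1/2}\le\epsilon\|\zeta\|\|\zeta'\|.\qedhere
\]
\end{proof}

\section{Freeness in trace}\label{trace}

The next lemma provides a small self-adjoint element which behaves, up to second order, like a free increment.

\begin{lem}\label{increment}
Let $(B,L)$ be a fibred pair with weak comparison and small elements. Let $Y\subseteq B$ be a finite set of contractions, and let $0<\epsilon\le1$. There is a self-adjoint $z\in B$ with $\|z\|\le\epsilon$ such that $\nu:=E(z^2)$ is strictly positive and
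\[
|E(zy)|\le\epsilon\nu,\qquad|E(zyzy')-E(y)E(y')\nu|\le\epsilon\nu,\quad\forall y,y'\in Y.
\]
\end{lem}

\begin{proof}
We may assume that $1\in Y=Y^*$. Theorem \ref{globalexc} gives a $(Y,\epsilon/3)$-excising $q$, and $d_\tau(q)>2\beta$ on $L$ for some $\beta>0$. Apply Lemma \ref{shrink} with $U=V=L$ and $\gamma=\min\{\delta(\beta),\beta/|Y|\}$ to get $b,e\in\Her(q)$. Choose $\eta,\kappa>0$ with $\tau((b-\eta)_+)\ge\kappa$ on $L$, and put $\theta=\epsilon^2\kappa/4$.

By Lemma \ref{kernel} there is a positive $q'\in\Her(q)$ with $d_\tau(q')>\beta$ on $L$ and $\|p_{q'}yp_b\|\le\theta$ for $y\in Y$. Weak comparison gives a contraction $w$ with $w^*w=(b-\eta)_+$ and $ww^*\in\Her(q')$. Since $w=p_{q'}wp_b$, we have $\|w^2\|\le\theta$ and $|\tau(wy)|\le\theta$ for $y\in Y$. Set $z=\frac\epsilon2(w+w^*)\in\Her(q)$. Then
\[
\nu\ge\frac{\epsilon^2}4(2\kappa-2\theta)\ge\theta\quad\text{and}\quad|E(zy)|\le\epsilon\theta\le\epsilon\nu.
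\]
For the last estimate, note that $z=p_qzp_q$, so that $y$ and $y'$ may be replaced by their compressions to $p_q$. These are within $\epsilon/3$ of $E(y)p_q$ and $E(y')p_q$. The Cauchy--Schwarz inequality gives $|\tau(zRzR')|\le\|R\|\|R'\|\tau(z^2)$ for $R,R'\in B^{**}$, so the error is at most $(2\epsilon/3+\epsilon^2/9)\nu$.
\end{proof}

\begin{thm}\label{tracial}
Let $(A,K)$ satisfy condition (iv) of Theorem \ref{main}. For each $\epsilon>0$ and each finite set of $*$-polynomials $P$ with coefficients in $A$, there is a unitary $u\in A$ such that $|\tau(P(u))-\tilde\tau(P(v))|<\epsilon$ for all $\tau\in K$.
\end{thm}

\begin{proof}
Fix a finite set $F$ of contractions in $A$ and an integer $N\ge1$. Let $\mathcal W$ be the finite set of strings of at most $N$ symbols from $F\cup\{X,X^{-1}\}$. For $w\in\mathcal W$, let $|w|$ be the number of symbols $X^{\pm1}$ in $w$, and define $m_w\in\C(K)$ by $m_w(\tau)=\tilde\tau(w(v))$. Put $\lambda=1/(4N^2)$. For a unitary $u$ in $A$ or in $A_\omega$, set
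\[
\Delta_w(u)=E(w(u))-m_w,\qquad\Psi(u)=\max_{w\in\mathcal W}\lambda^{|w|}\|\Delta_w(u)\|.
\]
It suffices to show that the infimum $\alpha$ of $\Psi$ over the unitaries of $A$ is zero. Suppose that $\alpha>0$. A minimizing sequence defines a unitary $u\in A_\omega$ with $\Psi(u)=\alpha$. We will find a self-adjoint $z\in A_\omega$ with $\Psi(e^{iz}u)<\alpha$. Since $e^{iz}u$ lifts to a sequence of unitaries, this will be a contradiction.

Let $w\in\mathcal W$ and $k=|w|$. If $k=0$, then $\Delta_w=0$, so assume $k\ge1$. Write $w$ around a circle, and insert a mark just before each $X$ and just after each $X^{-1}$. Let $\varepsilon_j=\pm1$ be the exponent belonging to the $j$th mark. Replacing $u$ by $e^{iz}u$ amounts to inserting $e^{i\varepsilon_jz}$ at the $j$th mark. Let $w_j$ be the string read from the $j$th mark, and let $w'_{jl},w''_{jl}$ be the two arcs between the $j$th and $l$th marks. For $\|z\|\le1$, expanding the exponentials gives
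\begin{equation}\label{taylor}
\begin{split}
E(w(e^{iz}u))={}&E(w(u))+i\sum_j\varepsilon_jE(zw_j(u))-\frac12\sum_jE(z^2w_j(u))\\
&-\sum_{j<l}\varepsilon_j\varepsilon_lE(zw'_{jl}(u)zw''_{jl}(u))+R_1.
\end{split}
\end{equation}
Here $|R_1|\le e^k\|z\|E(z^2)$, since the Cauchy--Schwarz inequality bounds the trace of a term with $n\ge3$ factors $z$ by $\|z\|^{n-2}\tau(z^2)$.

By Lemma \ref{ultra} we may choose $z$ as in Lemma \ref{increment}, for $Y=\{w(u):w\in\mathcal W\}$ and a small $\epsilon'>0$. With a constant $C$ depending only on $N$, we obtain
\begin{equation}\label{step}
\big|E(w(e^{iz}u))-E(w(u))+\nu\,\mathcal L_w(u)\big|\le C\epsilon'\nu,
\end{equation}
where
\[
\mathcal L_w(u)=\frac k2E(w(u))+\sum_{j<l}\varepsilon_j\varepsilon_lE(w'_{jl}(u))E(w''_{jl}(u)).
\]

The corresponding expression for a free Haar unitary is zero:
\begin{equation}\label{stat}
\frac k2m_w+\sum_{j<l}\varepsilon_j\varepsilon_lm_{w'_{jl}}m_{w''_{jl}}=0.
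\end{equation}
To see this, fix $\tau\in K$ and adjoin a semicircular $\sigma$ which is free from $\pi_\tau(A)$ and $v$. For real $t$, the element $e^{it\sigma}v$ is again a Haar unitary free from $\pi_\tau(A)$. The trace of $w(e^{it\sigma}v)$ is therefore constant in $t$. For $y,y'\in\C^*(\pi_\tau(A),v)$, the trace of $\sigma y\sigma y'$ is $\tilde\tau(y)\tilde\tau(y')$. So the coefficient of $t^2$ in the expansion (\ref{taylor}) is the negative of the left side of (\ref{stat}).

Each arc either has fewer than $k$ symbols $X^{\pm1}$, or has the form $Xw'X^{-1}$ with $|w'|=k-2$. In the second case it has the same trace as $w'$ at every unitary. So $\|\Delta_{w'}(u)\|\le\lambda^{1-k}\alpha$ for every arc $w'$. Subtracting (\ref{stat}) gives
\[
\mathcal L_w(u)=\frac k2\Delta_w(u)+R_2,\qquad\lambda^k|R_2|\le k(k-1)\lambda\alpha\le\frac\alpha4.
\]
Choose $\epsilon'$ so small that $C\epsilon'\le\alpha/8$ and $N\epsilon'^2\le2$. Then $k\nu/2\le1$, and (\ref{step}) yields
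\[
\lambda^k|\Delta_w(e^{iz}u)|\le\Big(1-\frac{k\nu}2\Big)\alpha+\frac{\nu\alpha}4+\frac{\nu\alpha}8\le\alpha-\frac{\nu\alpha}8.
\]
The continuous function $\nu$ is strictly positive on the compact set $L$, so $\Psi(e^{iz}u)<\alpha$.
\end{proof}

The function $g(e^{i\theta})=G^{-1}(|\theta|/\pi)$, $|\theta|\le\pi$, is continuous and carries Haar measure to the semicircle law. Taking $x=g(u)$ and approximating $g$ by trigonometric polynomials, we obtain the following version.

\begin{cor}\label{semi}
Let $(A,K)$ satisfy condition (iv) of Theorem \ref{main}. For each $\epsilon>0$ and each finite set of $P\in A\langle X\rangle$, there is a self-adjoint $x\in A$ with $\|x\|\le2$ and $|\tau(P(x))-\tilde\tau(P(\sigma))|<\epsilon$ for all $\tau\in K$.
\end{cor}

\section{The proof of Theorem \ref{main}}\label{mainproof}

We need two facts about the algebras $\mathcal S(D,\varphi)$. The first will give lower bounds on norms and the second upper bounds. The trace $\varphi$ need not be faithful, and this is what allows us to dispense with continuity.

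\begin{lem}\label{ideals}
Let $\varphi$ be a tracial state on $D$. If $\mathcal J$ is a closed ideal of $\mathcal S(D,\varphi)$ with $\mathcal J\cap D=0$ and $\tilde\varphi(\mathcal J)=0$, then $\mathcal J=0$.
\end{lem}

\begin{proof}
Let $I=\{b\in D:\varphi(b^*b)=0\}$, an ideal of $D$. For $b\in I$ we have $\ell^*b^*b\ell=0$, so $b\ell=0$. The description of $\mathcal T(D,\varphi)$ by words shows that $I\,\mathcal T(D,\varphi)\,I\subseteq I$.

Let $y\in\mathcal J$. As $\Omega$ is cyclic for $\mathcal S(D,\varphi)$, the element $y$ acts as zero on $\mathcal F$. Take a faithful nondegenerate representation $H_I$ of $I$, extended to $D$. The vectors $wb\zeta$, with $w\in\mathcal S(D,\varphi)$, $b\in I$ and $\zeta\in H_I$, span a dense subspace of $\mathcal F(H_I)$. For two of them we have $(w'b')^*ywb\in I\cap\mathcal J=0$, so $y$ acts as zero on $\mathcal F(H_I)$ as well. Since $D$ is faithful on $L^2(D,\varphi)\oplus H_I$, Theorem \ref{uniq} gives $y=0$.
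\end{proof}

\begin{lem}\label{patch}
Let $D\subseteq B(H)$ be a unital C$^*$-subalgebra with a state $\varphi$. Let $x,e,r\in B(H)$, where $x$ is self-adjoint and $e$ is a positive contraction commuting with $D$ and $x$. Put $c=(1-e^2)^{1/2}$. Suppose that $er=0$, and that for all $P\in D\langle X\rangle$,
\begin{enumerate}
\item[(a)] $r^*P(x)r=\tilde\varphi(P(\sigma))e^2$;
\item[(b)] the restriction of $P(x)$ to $\overline{cH}$ has norm at most $\|P(\sigma)\|$.
\end{enumerate}
Then $\|P(cx+r+r^*)\|\le\|P(\sigma)\|$ for all $P\in D\langle X\rangle$. Here $\|P(\sigma)\|$ is the norm in $\mathcal S(D,\varphi)$.
\end{lem}

\begin{proof}
Write $\mathcal T=\mathcal T(D,\varphi)$ and $\mathcal S=\mathcal S(D,\varphi)$. We construct, on a larger space, an operator $\Lambda$ with $\Lambda^*a\Lambda=\varphi(a)1$ for $a\in D$, such that $\Lambda+\Lambda^*$ restricts to $cx+r+r^*$ on $H$. The universal property of $\mathcal T$ then proves the lemma.

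Let $H_1$ be the closed span of the vectors $P(x)r\zeta$. Since $er=0$, we have $e=0$ and $c=1$ on $H_1$. Put $H_2=\overline{cH}\ominus H_1$ and $H_3=\ker c$. Then $H=H_1\oplus H_2\oplus H_3$, and each summand reduces $D$, $x$ and $e$.

By (a), the map $P(x)r\zeta\mapsto P(\sigma)\Omega\otimes e\zeta$ extends to a unitary from $H_1$ onto $\mathcal F\otimes\overline{eH}$. Let $\ell_1\in B(H_1)$ correspond to $\ell\otimes1$. Then $\ell_1+\ell_1^*=x$ on $H_1$, and $\ell_1^*ar=0$ for $a\in D$.

By (b), the operators $e$, $D$ and $x$ define a unital representation of $\C[0,1]\otimes\mathcal S$ on $H_2$. It is a subrepresentation of the restriction of a unital representation of $\C[0,1]\otimes\mathcal T$, on a space $H_2\oplus H_4$ \cite[2.10.2]{Di}. This extends the actions of $D$ and $e$ to $H_4$. Let $\ell_2$ be the image of $1\otimes\ell$.

Finally let $H_5=\mathcal F\otimes H_4$. On it let $D$ act on the first factor, and put $e=0$ and $\ell_5=\ell\otimes1$. Extend $r$ to $H\oplus H_4\oplus H_5$ by setting $r\zeta=\Omega\otimes e\zeta$ for $\zeta\in H_4$ and $r=0$ on $H_5$. Let $\ell'$ be $\ell_1$ on $H_1$, $\ell_2$ on $H_2\oplus H_4$, zero on $H_3$, and $\ell_5$ on $H_5$. It commutes with $c=(1-e^2)^{1/2}$. For $a\in D$ we have
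\[
(c\ell')^*a(c\ell')=\varphi(a)c^2,\qquad r^*ar=\varphi(a)e^2,\qquad(c\ell')^*ar=0.
\]
Thus $\Lambda=c\ell'+r$ satisfies $\Lambda^*a\Lambda=\varphi(a)1$. The subspace $H$ reduces $D$, $r$ and $c(\ell'+\ell'^*)$, and the last operator restricts to $cx$ on $H$.
\end{proof}

\begin{thm}\label{norm}
Let $(A,K)$ be a faithful pair satisfying condition (iv) of Theorem \ref{main}, and let $D\subseteq A$ be a separable unital C$^*$-subalgebra. There are self-adjoint $s_n\in A$ with $\|s_n\|\le2$ such that, for all $P\in D\langle X\rangle$,
\begin{align}
&\lim_\omega\sup_{\tau\in K}|\tau(P(s_n))-\tilde\tau(P(\sigma))|=0,\label{tr}\\
&\lim_\omega\sup_{\tau\in K}\big|\,\|\pi_\tau(P(s_n))\|-\|P(\sigma)\|_\tau\big|=0.\label{nm}
\end{align}
\end{thm}

\begin{proof}
Let $P_1,P_2,\dots$ list the polynomials whose coefficients lie in a fixed countable dense $\mathbb Q[i]$-$*$-subalgebra of $D$. Let $C_j$ bound the norm of $P_j$ at all self-adjoint operators of norm at most two, in all representations of $D$. The function
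\[
F_j(m,\tau)=\tilde\tau\big((|P_j(\sigma)|-m)_+\big)
\]
is continuous on $\mathbb R\times K$. It is at least $-m$, it is strictly decreasing in $m$ while it is positive, and it vanishes at $m=\|P_j(\sigma)\|_\tau$. So the equation $F_j(M_{j,n}(\tau),\tau)=1/n$ defines a continuous function $M_{j,n}\in\C(K)$, and
\begin{equation}\label{below}
-1\le M_{j,n}(\tau)\le\|P_j(\sigma)\|_\tau\le C_j.
\end{equation}
The functions $t\mapsto(\sqrt t-m)_+$, $-1\le m\le C_j$, form a compact subset of $\C[0,C_j^2]$. They can thus be approximated uniformly by finitely many polynomials. By Corollary \ref{semi} there are self-adjoint $x_n\in A$ with $\|x_n\|\le2$ such that, for $j\le n$ and $\tau\in K$,
\begin{equation}\label{xn}
|\tau(P_j(x_n))-\tilde\tau(P_j(\sigma))|<\frac1n\quad\text{and}\quad\tau\big((|P_j(x_n)|-M_{j,n})_+\big)<\frac2n.
\end{equation}

Let $x=(x_n)$ and $M_j=(M_{j,n})_n$ in $A_\omega$. The elements $c_j=(|P_j(x)|-M_j)_+$ belong to the ideal
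\[
J=\{b\in A_\omega:E(b^*b)=0\}.
\]
A quasicentral approximate unit of $J$ and the $\epsilon$-test give a positive contraction $e\in J$ which commutes with $D$ and $x$ and satisfies $ec_j=c_j$ for all $j$ (compare \cite[Proposition 4.6]{KR}).

Let $D'=\C^*(D,x,e)$. We claim that there is a contraction $r\in A_\omega$ with
\begin{equation}\label{r}
r^*yr=E(y)e^2,\quad\forall y\in D'.
\end{equation}
Let $Y$ be a finite set of contractions in $D'$, and let $\epsilon>0$. Lemma \ref{ultra} and Theorem \ref{globalexc} give a $(Y,\epsilon)$-excising $q\in A_\omega$ whose rank is bounded away from zero on $L$. The rank of $e^2$ is zero on $L$, so $e^2\precsim q$. Take $r$ with $r^*r=(e^2-\epsilon)_+$ and $rr^*\in\Her(q)$. Then $\|r^*yr-E(y)e^2\|\le2\epsilon$ for $y\in Y$. As $D'$ is separable, the claim follows from the $\epsilon$-test. Taking $y=1$ and $y=e^2$ in (\ref{r}) shows that $r\in J$ and $er=0$.

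Define
\[
s=(1-e^2)^{1/2}x+r+r^*,
\]
and lift $s$ to a bounded sequence $(s_n)$ of self-adjoint elements. Since $s-x\in J$, the first part of (\ref{xn}) gives (\ref{tr}).

To prove (\ref{nm}), it suffices to show for every sequence $(\tau_n)$ in $K$ that
\begin{equation}\label{goal}
\lim_\omega\|\pi_{\tau_n}(P(s_n))\|=\lim_\omega\|P(\sigma)\|_{\tau_n},\quad\forall P\in D\langle X\rangle.
\end{equation}
Fix such a sequence. Let $Q=\prod_\omega\pi_{\tau_n}(A)$, with the trace $\varphi=\lim_\omega\tau_n$, and denote the quotient map $A_\omega\to Q$ by a bar. Elements of $\C(K)_\omega$ become scalars in $Q$, and $E(b)$ becomes $\varphi(\bar b)1$. Write $\mathcal S=\mathcal S(\bar D,\varphi)$.

Consider the ultraproduct of the Fock representations of $\mathcal T(\pi_{\tau_n}(A),\tau_n)$. It gives a representation of $\mathcal T(\bar D,\varphi)$. In it, $\bar D$ acts faithfully on the subspace $\prod_\omega L^2(A,\tau_n)$, which is orthogonal to the range of $a\ell$ for each $a\in\bar D$. By Theorem \ref{uniq} this representation is faithful. The sequence of vectors $\Omega$ induces $\tilde\varphi$. Therefore
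\begin{equation}\label{ident}
\|\bar P(\sigma)\|_{\mathcal S}=\lim_\omega\|P(\sigma)\|_{\tau_n}\quad\text{and}\quad\tilde\varphi(\bar P(\sigma))=\lim_\omega\tilde\tau_n(P(\sigma)).
\end{equation}

Represent $Q$ faithfully on a Hilbert space $H$. We check the hypotheses of Lemma \ref{patch} for $\bar D,\bar x,\bar e,\bar r$. Condition (a) follows from (\ref{r}), (\ref{xn}) and (\ref{ident}). For (b), the relation $ec_j=c_j$ shows that $\bar c_j$ vanishes on the closed range of $(1-\bar e^2)^{1/2}$. On this reducing subspace, (\ref{below}) and (\ref{ident}) give
\[
|\bar P_j(\bar x)|\le\lim_\omega M_{j,n}(\tau_n)\le\|\bar P_j(\sigma)\|_{\mathcal S}.
\]
This proves (b) for each $P_j$, and the general case follows by approximating coefficients.

Lemma \ref{patch} now yields a $*$-homomorphism $\Theta:\mathcal S\to Q$ which is the identity on $\bar D$ and sends $\sigma$ to $\bar s$. By (\ref{tr}) and (\ref{ident}) we have $\varphi\circ\Theta=\tilde\varphi$. Lemma \ref{ideals} shows that $\ker\Theta=0$. So $\Theta$ is isometric, which is (\ref{goal}).

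Lastly, (\ref{nm}) with $P=X$ and the faithfulness of $K$ give $\|s\|=2$. We may therefore take $\|s_n\|\le2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (i)$\Rightarrow$(ii) is \cite[Theorem 1.1(i)]{FHMS}.

Assume (ii). Parts (a), (c) and (e) of \cite[Theorem 1.1(ii)]{FHMS} state that $(A,K)$ is fibred, that the tracial state space is a Bauer simplex with extreme boundary $K$, and that $A$ has strict comparison with respect to all tracial states. Each tracial state is then an integral over $K$, so $A$ has strict comparison with respect to $K$. For $\tau\in K$, the definition of selflessness provides a Haar unitary in an ultrapower of $(\pi_\tau(A),\tau)$. Hence $\pi_\tau(A)$ is infinite-dimensional, and (iii) holds.

For (iii)$\Rightarrow$(iv), take $\delta=\beta$.

Assume (iv), and let finitely many $*$-polynomials and $\epsilon>0$ be given. Apply Theorem \ref{norm} to the unital C$^*$-algebra generated by their coefficients, and put $u_n=\exp(2\pi iG(s_n))$. The function $\exp(2\pi iG)$ is a uniform limit of polynomials on $[-2,2]$. So (\ref{tr}) and (\ref{nm}) show that $u_n$ satisfies (\ref{unif}) for all $n$ in a set belonging to $\omega$. This is (i).
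\end{proof}

\section{Applications}\label{apps}

For a fibred pair $(A,K)$ and $\tau\in K$, let $A(\tau)=A/\C_0(K\setminus\{\tau\})A$ be the fibre at $\tau$. The norm of $a\in A$ is the supremum of its norms in the fibres, and these depend upper semicontinuously on $\tau$. The trace $\tau$ descends to $A(\tau)$, but it need not be faithful there.

\subsection{Weak comparison and regularity}
Combining Theorem \ref{main} with the consequences of selflessness in \cite[Theorem 1.1(ii)]{FHMS}, we obtain the following.

\begin{cor}
Let $(A,K)$ be a faithful fibred pair with weak comparison, and suppose that each $\pi_\tau(A)$ is infinite-dimensional. Then $A$ has strict comparison with respect to $K$, its stable rank is at most two, all of its $2$-quasitraces are traces, and its extreme tracial states are exactly the members of $K$.
\end{cor}

\subsection{Bundles over finite-dimensional spaces}
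The next result removes the continuity and simplicity of the fibres from the selflessness statement in \cite[Theorem 1.5]{FHMS}. Weak comparison tolerates a loss depending on the dimension, so a colouring argument of the kind used in \cite[Theorem 5.4]{DT} is enough.

\begin{cor}\label{findim}
Let $(A,K)$ be a faithful fibred pair, with $K$ of finite covering dimension. Suppose that for each $\tau\in K$ the algebra $\pi_\tau(A)$ is infinite-dimensional and $A(\tau)$ has strict comparison with respect to $\tau$. Then $(A,K)$ is uniformly selfless.
\end{cor}

\begin{proof}
Let $d=\dim K$. Each open cover of $K$ has a finite open refinement which can be coloured by $0,\dots,d$ so that distinct sets of the same colour are disjoint.

We first show that if $r>0$ and $d_\tau(b)>2r$ on $K$, then there is a positive $c\in\Her(b)$ with
\begin{equation}\label{window}
r<d_\tau(c)<2(d+1)r,\quad\forall\tau\in K.
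\end{equation}
Fix $\tau_0$. A direct sum of copies of an element of small positive rank has rank in $(r,2r)$ at $\tau_0$. Comparison in $A(\tau_0)$, followed by lifting, gives a positive $c'\in\Her(b)$ with $r<d_{\tau_0}(c')<2r$. For small $\eta>0$, the rank of $(c'-\eta)_+$ lies in $(r,2r)$ on a neighbourhood of $\tau_0$, by \cite[Lemma 3.1]{DT}. Add these local elements using a partition of unity subordinate to a coloured refinement. At each trace, at least one and at most $d+1$ terms are present, and (\ref{window}) follows.

Now suppose that $d_\tau(b)>\beta$ on $K$, and set $r=\beta/(4(d+1)^2)$. Put $b^{(0)}=b$. Given $b^{(k)}$, $k\le d$, of rank greater than $\beta-2k(d+1)r$, choose $c\in\Her(b^{(k)})$ as in (\ref{window}). Choose $\eta>0$ so that $b_k=(c-\eta)_+$ has rank greater than $r$ on $K$, and set
\[
b^{(k+1)}=(1-f_\eta(c))b^{(k)}(1-f_\eta(c)).
\]
This element belongs to $\Her(b^{(k)})$, is orthogonal to $b_k$, and has rank at least $d_\tau(b^{(k)})-d_\tau(c)$. We obtain mutually orthogonal $b_0,\dots,b_d\in\Her(b)$, each of rank greater than $r$.

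Let $a\in A_+$ have rank less than $r$ on $K$, and let $\epsilon>0$. In each fibre, $a\precsim b_k$ for every $k$. By upper semicontinuity there are a coloured open cover $(W_i)$, with colours $k(i)$, and $y_i\in A$ such that $y_i^*b_{k(i)}y_i$ is within $\epsilon$ of $a$ in the fibres over $W_i$. Let $(g_i)$ be a subordinate partition of unity, and put $y=\sum_ig_i^{1/2}b_{k(i)}^{1/2}y_i$. The cross terms in $y^*y$ vanish, so $\|y^*y-a\|\le\epsilon$. Also $yy^*\in\Her(b)$. Hence $a\precsim b$, and Theorem \ref{main}(iv) holds with $\delta=r$.
\end{proof}

\subsection{Pure bundles}
Recall that a C$^*$-algebra is pure if its Cuntz semigroup is almost unperforated and almost divisible. For bundles of simple algebras we obtain a converse to \cite[Theorem 1.1(iii)(b)]{FHMS}, with no restriction on the base.

\begin{cor}
Let $(A,K)$ be a fibred pair whose fibres are simple and infinite-dimensional, each with a unique tracial state. Then $(A,K)$ is uniformly selfless if and only if $A$ is pure and its $2$-quasitraces are traces.
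\end{cor}

\begin{proof}
Simplicity gives $A(\tau)=\pi_\tau(A)$. So $K$ is faithful, and $\tau\mapsto\|\pi_\tau(a)\|$ is both upper and lower semicontinuous. The forward implication is now contained in \cite[Theorem 1.1]{FHMS}.

For the converse, let $d_\tau(a)<\beta/2$ and $d_\tau(b)>\beta$ on $K$. Then $b$ is full. Each extreme tracial state factors through a fibre, so each tracial state is an integral over $K$. A lower semicontinuous $2$-quasitrace $\rho$ is either bounded, and then a trace, or satisfies $d_\rho(b)=\infty$. In both cases $d_\rho(a)\le d_\rho(b)/2$. By almost unperforation this implies $a\precsim b$ (see \cite{ERS}), and Theorem \ref{main} applies.
\end{proof}

\subsection{W$^*$-bundles}
Jekel, Ryder and White call a W$^*$-bundle $(\mathcal M,K)$ selfless if it has unitaries satisfying the first estimate in (\ref{unif}), that is, if it has asymptotically free unitaries in trace \cite{JRW}. They prove that this holds for locally trivial bundles of $\mathrm{II}_1$ factors. They also prove that it implies real rank zero and comparison of projections: $p\precsim q$ whenever $\tau(p)\le\tau(q)$ on $K$ \cite[Theorem D]{JRW}.

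\begin{cor}\label{wstar}
For a W$^*$-bundle $(\mathcal M,K)$ with $\mathrm{II}_1$ factor fibres, the following are equivalent:
\begin{enumerate}
\item[(i)] it is selfless in the sense of \cite{JRW};
\item[(ii)] it has real rank zero and comparison of projections;
\item[(iii)] it is uniformly selfless as a C$^*$-algebra, so that both estimates in (\ref{unif}) can be achieved.
\end{enumerate}
\end{cor}

\begin{proof}
Only (ii)$\Rightarrow$(iii) remains to be shown. Let $d_\tau(a)<\beta<d_\tau(b)$ on $K$, and let $\epsilon>0$. Hereditary subalgebras of $\mathcal M$ have approximate units of projections. So there are projections $p\in\Her(a)$ and $q\in\Her(b)$ with $(a-\epsilon)_+\precsim p$ and $\tau(q)>\beta$ on $K$. Then $p\precsim q\precsim b$. Thus $\mathcal M$ has weak comparison, and Theorem \ref{main} applies.
\end{proof}

\subsection{Central extensions of groups}
Let $\Gamma$ be a countable group such that $\Gamma/Z(\Gamma)$ has Ozawa's property PHP \cite{Oz}. By \cite[Theorem 1.2]{FHMS}, each twisted reduced C$^*$-algebra of $\Gamma$ is selfless with respect to its extreme traces, and is uniformly selfless if $\Gamma/Z(\Gamma)$ is exact. Theorem \ref{main} removes the last hypothesis.

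\begin{cor}
If $\Gamma$ is countable and $\Gamma/Z(\Gamma)$ has property PHP, then each twisted reduced C$^*$-algebra of $\Gamma$ is uniformly selfless with respect to its extreme traces.
\end{cor}

\subsection{A uniformly selfless algebra which is not pure}\label{nonpure}
Selflessness implies pureness for continuous bundles. We close by showing that it does not in general, so that pureness cannot replace the comparison conditions in Theorem \ref{main}.

Let $R=\bigotimes_{n\ge1}\mathrm M_2$, with trace $\mathrm{tr}$, and let $p=(e_{11}^{\otimes n}\otimes1)_{n\ge1}\in\ell^\infty(\mathbb N,R)$. Let $A$ be generated by $p$, the constant sequences, and $c_0(\mathbb N,R)$. Modulo $c_0(\mathbb N,R)$ we have $pap=\psi(a)p$ for $a\in R$, where $\psi$ is the pure product state determined by $e_{11}$. The traces $\tau_n(a)=\mathrm{tr}(a_n)$ converge to a trace $\tau_\infty$ with $\tau_\infty(p)=0$. The set $K=\{\tau_1,\tau_2,\dots,\tau_\infty\}$ is compact and faithful, and the convergent scalar sequences make $(A,K)$ a fibred pair. Each $\pi_\tau(A)$ is isomorphic to $R$, as is each fibre $A(\tau_n)$.

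In $A(\tau_\infty)$, the projection $p$ generates a copy of the compact operators on the infinite-dimensional space $L^2(R,\psi)$, with quotient $R$. So this fibre has a unique tracial state. It is AF, being the closure of the union of the algebras $\mathrm M_{2^k}+\operatorname{span}\mathrm M_{2^k}p\,\mathrm M_{2^k}$. A unital AF algebra with a unique tracial state has strict comparison with respect to it. Indeed, a strict inequality between the traces of two projections holds for all tracial states on a sufficiently large finite-dimensional subalgebra, and one passes to positive elements as in Corollary \ref{wstar}.

Corollary \ref{findim} shows that $(A,K)$ is uniformly selfless. But $A$ has the compact operators as an ideal in a quotient, so it is not pure and does not have the Global Glimm Property.

\end{document}
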